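# Spatial mixing and the connective constant: average activities and general two-spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinclair, Srivastava, Štefankovič and Yin proved that the hard core model has strong spatial mixing and an FPTAS on graphs of connective constant $\Delta$ when the activity is below the tree threshold $\lambda_c(\Delta)$. We strengthen this theorem in two ways. First, the activities may vary from vertex to vertex and need not be bounded. It is enough that the activity-weighted number of self-avoiding walks grows at a rate below $\Delta\lambda_c(\Delta)$. For example, independent random activities need only have *mean* below $\lambda_c(\Delta)$. Second, the hard constraint may be replaced by any repulsive pair interaction, which covers all anti-ferromagnetic two-spin systems.

This answers, for these systems, the questions about other spin systems raised in that paper. If one diagonal entry of the interaction matrix is at least $1$, then integer connective constant $\Delta$ and maximum degree $\Delta+1$ give the same threshold activity. If both entries are below $1$, we find the computational threshold for every real $\Delta$, and it is independent of the external field. For the Ising model with a field we nevertheless obtain field-dependent bounds in terms of average degree, including an explicit bound for $\mathcal G(n,d/n)$.

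## 1 Introduction

### 1.1 Background

A *two-spin system* on a graph $G=(V,E)$ has edge parameters $\beta\ge0$ and $\gamma>0$, and an *activity* $\lambda_v>0$ at each vertex. A configuration $\sigma\in\{0,1\}^V$ has weight
$$\beta^{m_1(\sigma)}\gamma^{m_0(\sigma)}\prod_{v:\sigma_v=1}\lambda_v,$$
where $m_i(\sigma)$ counts the edges with spin $i$ at both ends. The total weight is the *partition function* $Z$.

We assume throughout that the system is *anti-ferromagnetic*, meaning $\beta\gamma<1$. The case $\beta=\gamma$ is the Ising model. We call the case $\gamma=1$ the *soft core model*; it becomes the hard core model at $\beta=0$. A system is *uniform* if all activities equal the same $\lambda$.

Put
$$f(R)=\frac{1+\beta R}{\gamma+R},\qquad h(R)=-\frac{Rf'(R)}{f(R)}=\frac{1-\beta\gamma}{1+\beta\gamma+\beta R+\gamma/R},\qquad \tau=\sup h=\frac{1-\sqrt{\beta\gamma}}{1+\sqrt{\beta\gamma}}. \tag{1}$$
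A uniform system has a unique Gibbs measure on the $(d+1)$-regular tree exactly when $d\,h(R)\le1$ at the solution of $R=\lambda f(R)^d$. This solution increases with $\lambda$, so the first critical activity is
$$\lambda_c(d)=\min\{Rf(R)^{-d}:\ d\,h(R)\ge1\},\qquad \min\emptyset=\infty. \tag{2}$$
We use (2) for all real $d\ge1$. For the hard core model it equals $d^d/(d-1)^{d+1}$. On graphs of bounded degree, tree uniqueness separates efficient approximation of $Z$ [18, 15, 7] from hardness [17].

Sinclair, Srivastava, Štefankovič and Yin [14] replaced the maximum degree by the *connective constant*. This is the growth rate $\Delta$ of the number $N(v,\ell)$ of self-avoiding walks of length $\ell$ from a vertex $v$. Their main theorem gives strong spatial mixing and an FPTAS for the hard core model whenever $\lambda<\lambda_c(\Delta)$.

That theorem averages the degree but not the activity, and its proof is specific to the hard core recurrence. Its authors ask whether it extends to other spin systems. They expect that it does not extend to the anti-ferromagnetic Ising model with a field. For that model they ask for another notion of average degree, strong enough to handle sparse random graphs.

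### 1.2 Contributions

Define the *weighted connective constant* as the growth rate of
$$M(v,\ell)=\sum_{v=v_0,v_1,\dots,v_\ell}\ \prod_{i=1}^{\ell}\lambda_{v_i},$$
where the sum is over self-avoiding walks. Section 2 gives the formal definitions.

**Theorem 1.1 (Main).** *Consider the soft core model, with fixed $0\le\beta<1$ and arbitrary activities. Suppose that a family of instances has connective constant at most $\Delta$ and weighted connective constant at most $\mu$, where*
$$\mu<\Delta\,\lambda_c(\Delta).$$
*Then strong spatial mixing holds. If the graphs are finite, the partition function has an FPTAS.*

For uniform activities one may take $\mu=\lambda\Delta$, and $\beta=0$ then gives the hard core theorem of [14]. That special case shows that the bound cannot be improved at integer $\Delta\ge2$ unless NP = RP. In general no single activity has to lie below $\lambda_c(\Delta)$. For instance, it suffices that the *geometric mean* of the activities along long self-avoiding walks stays below that value by a fixed margin.

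Every anti-ferromagnetic system is a soft core model with degree-dependent activities. This gives parts (b) and (c) of the following corollary.

**Corollary 1.2.** *Strong spatial mixing holds, and finite instances have an FPTAS, in each of the following settings. Here $d\ge1$ is real and $n=|V|$.*

*(a) The soft core model on graphs of connective constant at most $\Delta$, with independent random activities satisfying $\mathbb E\lambda_v\le\lambda<\lambda_c(\Delta)$. The conclusion holds with probability at least $1-1/n$, and almost surely on an infinite graph.*

*(b) A uniform system with $\gamma\le1$ and $\lambda<\lambda_c(d)$, on graphs where every path on $\ell$ vertices has degree sum at most $(d+1)\ell+O(\log n)$.*

*(c) A uniform system with $\gamma\le1$ on $\mathcal G(n,d/n)$, with high probability, provided that*
$$\lambda<\lambda_c(d)\,\gamma^{1-d}e^{-d(1/\gamma-1)}.$$

For the Ising model one may assume $\lambda\le1$ by symmetry. Part (b) then covers the whole interior of the uniqueness region, with the maximum degree in [15] replaced by the average degree along paths.

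The extra factor in (c) is $1-O(1/d)$ when $1-\gamma=O(1/d)$, which is the scale of the zero-field transition. Remark 4.5 shows that spatial mixing on the limiting tree requires some correction.

We next determine what the connective constant alone can give for uniform systems. Exchanging the two spins, we may assume $\beta\le\gamma$. There are two cases.

**Theorem 1.3.** *Consider a uniform system with $\gamma\ge1$ on graphs of connective constant at most $\Delta$.*

*(a) If $\lambda<\lambda_c(d)$ for all real $d\in[1,\Delta]$, then strong spatial mixing holds and there is an FPTAS.*

*(b) Let $\Delta\ge2$ be an integer and put $\bar\lambda=\min\{\lambda_c(2),\dots,\lambda_c(\Delta)\}$. There is an FPTAS for every $\lambda<\bar\lambda$.*

*(c) In (b), suppose that $\Delta\tau>1$ and $1/\tau\notin\{2,3,\dots\}$. Unless NP = RP, there is no FPRAS for any $\lambda$ in some interval $(\bar\lambda,\lambda^+)$. If $\beta=0$ or $\gamma=1$, one may take $\lambda^+=\infty$.*

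**Theorem 1.4.** *Consider a uniform system with $0\le\beta\le\gamma<1$ and any $\lambda>0$. Let $\Delta\ge1$ be real.*

*(a) If $\Delta\tau<1$, graphs of connective constant at most $\Delta$ have strong spatial mixing and an FPTAS.*

*(b) If $\Delta\tau>1$, there are $c>0$ and a bounded-degree family of connective constant at most $\Delta$ on which approximating $Z$ within a factor $e^{cn}$ is NP-hard.*

Part (a) of Theorem 1.4 is known (see [8]) and is stated to display the dichotomy. Part (b) confirms the expectation in [14]: if only the connective constant is bounded, no constant field helps the Ising model.

### 1.3 Techniques

As in [14], we measure errors on the self-avoiding walk tree in an $\ell_q$ norm adapted to the parameters. We change the message. With $g=-\log f$, the tree recurrence reads
$$\big(\log(\lambda/R)\big)^{1/q}=\big\|\big(g(R_i)^{1/q}\big)_i\big\|_q .$$
Each step is therefore a norm followed by a function of one variable. The triangle inequality handles all arities at once, and replaces the constrained optimization in [14].

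The other ingredient is a joint concavity property of the one-variable problem. Convex separation uses it to produce the right $q$. It also shows that the logarithm of the decay factor is concave in $\log\lambda$, which lets us average the activities.

### 1.4 Related work

The connective constant entered this subject in [16], with $\ell_2$ errors. The contraction estimates of [14] have since been used for fast sampling [2]. Zero-freeness for the hard core model under a connective constant bound is studied in [4].

Li and Yang [8] treat positive multi-spin interactions under a field-independent condition, which for two spins reads $\Delta\tau<1$. Degree sums along paths appear in the work of Mossel and Sly [13] and of Zhang, Liang and Bai [20]. Yin and Zhang [19] obtain running times whose exponent is independent of the maximum degree, with parameter ranges still determined by that degree.

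Our message has two close precedents. Its limit as $q\to\infty$ is the potential that Guo and Lu [6] used for ferromagnetic systems. Michelen and Perkins [11] used a square-root potential to prove uniqueness for repulsive continuum gases when the activity times a potential-weighted connective constant is below $e$. A covariance bound for the hard core model with activity-weighted spectral radius below $e$ appears in [10]. For the hard core model, our bound $\Delta\lambda_c(\Delta)$ exceeds $e$ and tends to $e$ as $\Delta\to\infty$.

The hardness proof uses the standard operations of subdividing and duplicating edges. Subdivision is used to control the connective constant in [3], and gadgets that adjust external fields are developed in [5].

## 2 Preliminaries

### 2.1 Connective constants and strong spatial mixing

On a family of finite graphs, a quantity $A(v,\ell)$ has *growth at most $r$* if there are constants $C,a$ with
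$$A(v,\ell)\le Cn^a r^\ell$$
for all graphs in the family, all $v$ and all $\ell\ge1$. On a locally finite infinite graph we instead require $\limsup_\ell A(v,\ell)^{1/\ell}\le r$ for each $v$.

The connective constant is at most $\Delta\ge1$ if $N$ has growth at most $\Delta$. The weighted connective constant is at most $\mu>0$ if $M$ has growth at most $\mu$. The condition on $N$ in [14] implies ours, and our hard instances satisfy both.

A *boundary condition* $\sigma$ pins some spins feasibly and leaves finitely many vertices free. Let $p_v(\sigma)$ be the conditional probability that a free vertex $v$ has spin $1$. Consider the largest value of $|p_v(\sigma)-p_v(\sigma')|$ over boundary conditions that have the same domain and agree within distance $\ell$ of $v$. *Strong spatial mixing* means that this quantity has growth at most some $r<1$. For finite graphs this is exponential decay beyond distance $O(\log n)$, the form proved in [14].

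In algorithmic statements, parameters and activities are rational.

### 2.2 The self-avoiding walk tree

We use Weitz's theorem [18], which holds for all two-spin systems (see also [7]). Given $\sigma$ and a free vertex $v$, form the tree of self-avoiding walks from $v$, stopping each walk when it reaches a pinned vertex. Every step that would close a cycle adds a pinned leaf, whose spin does not depend on $\sigma$. Give leaves pinned to $0$ and $1$ the values $0$ and $\infty$. At a free node $u$ with children $u_i$, put
$$R_u=\lambda_u\prod_i f(R_{u_i}), \tag{3}$$
where $\lambda_u$ is the activity of the last vertex of the walk. The theorem says that the value at the root is $p_v(\sigma)/(1-p_v(\sigma))$.

### 2.3 Reduction to the soft core model

We have $m_0=|E|-\sum_{v:\sigma_v=1}\deg v+m_1$. Hence, up to the factor $\gamma^{|E|}$, a uniform system $(\beta,\gamma,\lambda)$ is the soft core model with
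$$\tilde\beta=\beta\gamma,\qquad \tilde\lambda_v=\lambda\gamma^{-\deg v},\qquad \tilde\lambda_c(d)=\gamma^{-d-1}\lambda_c(d). \tag{4}$$
The last identity follows from (2) by substituting $R=\gamma\tilde R$. The value of $\tau$ is unchanged.

### 2.4 Known complexity results

Section 5 uses the following three results. In the first two, the system is uniform and $\hat R_d$ solves $R=\lambda f(R)^d$.

**(F1)** If $\gamma>1$ and $d\,h(\hat R_d)<1$ for all integers $d\ge1$, then there is an FPTAS on all graphs [7].

**(F2)** If $d\,h(\hat R_d)>1$ for an integer $d\ge2$, then there is no FPRAS on $(d+1)$-regular graphs unless NP = RP [17].

**(F3)** There is $\epsilon_0>0$ such that estimating the maximum cut of an $m$-vertex cubic graph within $\epsilon_0m$ is NP-hard. The same holds for the independence number [1].

## 3 Decay of correlations on the SAW tree

Assume $\gamma\ge1$ in this section and in Lemmas 4.1–4.4. Then $g=-\log f$ is nonnegative and increasing, and $h(R)=Rg'(R)$. With $c=\log\gamma$, substitution gives
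$$h=\frac{(1-e^{-(g-c)})(1-\beta\gamma e^{g-c})}{1-\beta\gamma}. \tag{5}$$
In particular $h\le g$. By (1), also $h(R)\le R$.

For $q\ge1$ and $0<R<\lambda$ define
$$D_\lambda(R)=\frac{\log(\lambda/R)}{g(R)},\qquad w_q(\lambda)=\sup_{0<R<\lambda}D_\lambda(R)^{q-1}h(R)^q .$$
Thus $D_\lambda(R)$ is the real arity for which $R$ is the fixed point. The *decay factor* $w_q(\lambda)$ is finite, since $D_\lambda^{q-1}h^q\le R\,(\log(\lambda/R))^{q-1}$.

**Lemma 3.1.** *Let $\phi=g^{1/q}$. Suppose that $R=\lambda\prod_i f(R_i)$ and $R'=\lambda\prod_i f(R_i')$, with all $g(R_i)$ and $g(R_i')$ finite. Put $\delta^q=\sum_i|\phi(R_i)-\phi(R_i')|^q$. Then*
$$|\phi(R)-\phi(R')|^q\le w_q(\lambda)\,\delta^q,\qquad \Big|\frac R{1+R}-\frac{R'}{1+R'}\Big|\le q\,(2+\log^+\lambda)\,\delta .$$

*Proof.* Let $\psi=\|(\phi(R_i))_i\|_q$, and define $\psi'$ likewise. Then $R=\lambda e^{-\psi^q}$, and the triangle inequality gives $|\psi-\psi'|\le\delta$.

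Regard $R$ as a function of $\psi>0$, and write $L=\psi^q=\log(\lambda/R)$. Differentiating gives
$$\Big|\frac{d\phi(R)}{d\psi}\Big|^q=g(R)^{1-q}h(R)^qL^{q-1}\le w_q(\lambda)$$
and
$$\Big|\frac d{d\psi}\frac R{1+R}\Big|=\frac{qL^{1-1/q}R}{(1+R)^2}\le q(1+L)\min(1,R)\le q(2+\log^+\lambda).$$
The mean value theorem now proves both bounds. ∎

**Lemma 3.2.** *Evaluate (3) twice on a finite tree with root $\rho$. Suppose that the leaf values differ only on a set $C$ of non-root leaves, and that both values at each $u\in C$ lie in $[0,\lambda_u]$. Then the two root probabilities differ by at most*
$$q\,(2+\log^+\lambda_\rho)\Big(\sum_{u\in C}g(\lambda_u)\prod_{\rho<x<u}w_q(\lambda_x)\Big)^{1/q},$$
*where $x$ ranges over the nodes strictly between $\rho$ and $u$.*

*Proof.* If $\beta=0$, a node with a child pinned to $1$ has value $0$ in both evaluations. Treat such a node as a leaf pinned to $0$; if it is the root, there is nothing to prove. All remaining values of $g$ are finite.

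At $u\in C$, the $q$th power of the difference in $\phi$ is at most $g(\lambda_u)$. Apply the first bound of Lemma 3.1 inductively below the root, and the second bound at the root. ∎

Summing over self-avoiding walks, put
$$W_q(v,\ell)=\sum_{v=v_0,\dots,v_\ell}g(\lambda_{v_\ell})\prod_{i=1}^{\ell-1}w_q(\lambda_{v_i}).$$

**Lemma 3.3.** *Suppose that the connective constant is bounded and that, for some fixed $q$, the quantity $W_q$ has growth at most $r<1$. For finite graphs, suppose also that $\log^+\lambda_v$ is polynomially bounded in $n$ at non-isolated vertices. Then strong spatial mixing holds, and finite instances have an FPTAS.*

*Proof.* Cut Weitz's tree at depth $\ell$, and let $C$ be its set of free nodes at that depth. Since $f\le1$, their true values lie in $[0,\lambda_u]$. Boundary conditions that agree within distance $\ell$ give the same pinned values in the cut tree. Lemma 3.2 therefore gives strong spatial mixing.

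The same lemma bounds the error from setting every value in $C$ to $0$. So depth $\ell=O(\log(n/\epsilon))$ gives any conditional marginal to within $\epsilon/(8n)$. The cut tree has at most $n\sum_{i\le\ell}N(v,i)=(n/\epsilon)^{O(1)}$ nodes.

Now pin the vertices one at a time, each to a spin whose estimated conditional probability is at least $1/2$. This produces a feasible configuration $\sigma$. Each true conditional probability is within a factor $1\pm\epsilon/(4n)$ of its estimate. Dividing the weight of $\sigma$ by the product of the estimates gives $Z$ within a factor $1\pm\epsilon$. ∎

## 4 The decay factor and the soft core model

Let $R_0=\sqrt{\gamma/\beta}$, with $R_0=\infty$ when $\beta=0$. By (1), $h$ increases strictly up to $R_0$, and $h(R_0^2/R)=h(R)$ when $R_0$ is finite. The function $D_\lambda$ is decreasing. Hence replacing $R>R_0$ by $R_0^2/R$ preserves $h$ and increases $D_\lambda$, so the optimizations below may be restricted to $R\le R_0$.

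On this range we use $b=\log h(R)$ as a coordinate, with inverse $R(b)$.

**Lemma 4.1.** *The set $\{(x,b):\log R(b)<x\}$ is convex, and $\log D_{e^x}(R(b))$ is jointly concave on it.*

The proof is in Appendix A.

Fix $\lambda$ and write $D=D_\lambda$. By (2),
$$U:=\{d\ge1:\lambda\ge\lambda_c(d)\}=\bigcup_{R:\,D(R)h(R)\ge1}\big[\,1/h(R),\ D(R)\,\big]. \tag{6}$$

**Lemma 4.2.** *The set $U$ is an interval, possibly empty. If $\gamma=1$, then $d\in U$ implies $[d,\infty)\subseteq U$.*

*Proof.* By Lemma 4.1, $\log(Dh)$ is concave in $b$. So the values $R\le R_0$ that occur in (6) form an interval. Their image under $1/h$ is a connected subset of $U$ that meets every interval in the union. Thus $U$ is connected.

If $\gamma=1$, then (5) shows that $h/g$ is decreasing. Hence $Dh=\log(\lambda/R)\,h/g$ is decreasing too. Suppose that $1/h(R)\le d\le D(R)$, and let $d'>d$. Choose $R'<R$ with $h(R')=1/d'$. Then $D(R')h(R')\ge1$, so $d'\in U$. ∎

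**Lemma 4.3.** *If $U\cap[1,\Delta]=\emptyset$, then $\Delta\,w_q(\lambda)<1$ for some $q>1$.*

*Proof.* By (6), the continuous function $\min(Dh,\Delta h)$ is less than $1$ on $(0,\lambda)$. It tends to $0$ at both ends, so it is at most $e^{-\eta}$ for some $\eta>0$.

The functions $A=\log(Dh)$ and $B=\log(\Delta h)$ are concave in $b$. Therefore the set
$$\{(y,z): y\le A(b)\text{ and }z\le B(b)\text{ for some }b\}$$
is convex. It misses the open quadrant $\{y>-\eta,\ z>-\eta\}$. A separating line gives $t\in[0,1]$ with $tA+(1-t)B\le-\eta$ everywhere.

The sum $A+B$ is bounded above by $\log(\Delta w_2(\lambda))$. After moving $t$ slightly towards $1/2$, we may therefore assume that $0<t<1$ and
$$tA+(1-t)B\le-\eta/2.$$
Multiplying by $q=1/(1-t)$ gives $\Delta D^{q-1}h^q\le e^{-q\eta/2}<1$. ∎

The next lemma allows one exponent to serve for all activities.

**Lemma 4.4.** *Let $\gamma=1$, $q>1$ and $\lambda>0$. There is $\theta\in(0,1]$ such that*
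$$w_q(\lambda')\le w_q(\lambda)\,(\lambda'/\lambda)^\theta\qquad\text{for all }\lambda'>0 .$$

*Proof.* Put
$$F(x)=\log w_q(e^x)=\sup_b\big[(q-1)\log D_{e^x}(R(b))+qb\big].$$
The bracket is jointly concave by Lemma 4.1, so $F$ is concave. Let $\theta$ be the slope of a supporting line at $\log\lambda$. This gives the stated inequality.

Keeping $R$ fixed shows that $F(x)\to\infty$ as $x\to\infty$, so $\theta>0$. As $R\to0$, both $g$ and $h$ are asymptotic to $(1-\beta)R$. Taking $R=e^{x-1}$ therefore gives $F(x)\ge x-O(1)$ as $x\to-\infty$, so $\theta\le1$. ∎

*Proof of Theorem 1.1.* Put $\lambda=\mu/\Delta$. Then $\Delta\notin U$, so $U\cap[1,\Delta]=\emptyset$ by Lemma 4.2. Take $q$ from Lemma 4.3 and $\theta$ from Lemma 4.4, and write $w=w_q(\lambda)$.

We have $g(x)\le\log(1+x)\le x^\theta/\theta$. Lemma 4.4 and Hölder's inequality then give, for a constant $K$,
$$W_q(v,\ell)\le Kw^\ell\sum_{v_0,\dots,v_\ell}\ \prod_{i=1}^\ell\Big(\frac{\lambda_{v_i}}\lambda\Big)^{\theta}\le Kw^\ell\,N(v,\ell)^{1-\theta}\Big(\frac{M(v,\ell)}{\lambda^\ell}\Big)^{\theta}.$$
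So $W_q$ has growth at most $w\Delta^{1-\theta}(\mu/\lambda)^\theta=w\Delta<1$.

If $v$ has a neighbor $u$, then $\lambda_v\le M(u,1)$, which is polynomially bounded in a finite family. Lemma 3.3 completes the proof. ∎

*Proof of Corollary 1.2.* (a) The vertices of a self-avoiding walk are distinct, so $\mathbb EM(v,\ell)\le\lambda^\ell N(v,\ell)$. By Markov's inequality and a union bound, with probability at least $1-1/n$ we have $M(v,\ell)\le n^3\lambda^\ell N(v,\ell)$ for all $v$ and $\ell$. On an infinite graph, replace $n^3$ by $\ell^2$ and use the Borel–Cantelli lemma. Theorem 1.1 applies with $\mu=\lambda\Delta$.

(b) Pass to the soft core model (4). The path probabilities of the non-backtracking random walk sum to at most $1$, so
$$\sum_{v_0,\dots,v_\ell}\ \prod_{i=1}^{\ell-1}(\deg v_i-1)^{-1}\le\deg v .$$
The hypothesis and the inequality $k\le d\,e^{k/d-1}$ give $\prod_{i=1}^{\ell-1}(\deg v_i-1)\le n^{O(1)}d^{\ell-1}$. Hence the connective constant is at most $d$.

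The hypothesis also gives $\prod_{i=1}^\ell\tilde\lambda_{v_i}\le n^{O(1)}(\lambda\gamma^{-d-1})^\ell$. We may therefore take $\mu=d\lambda\gamma^{-d-1}$, which is less than $d\tilde\lambda_c(d)$.

(c) Again use (4). Fix distinct vertices $v_0,\dots,v_\ell$ and condition on the path through them being present. Let $X$ count the edges from $v_1,\dots,v_\ell$ to vertices off the path, and let $Y$ count the chords. These variables are independent, and are dominated by $\mathrm{Bin}(\ell n,d/n)$ and $\mathrm{Bin}(\ell^2,d/n)$. Since $\sum_{i=1}^\ell\deg v_i\le2\ell+X+2Y$,
$$\mathbb EM(v,\ell)\le\mu_0^\ell\,e^{d\gamma^{-2}\ell^2/n},\qquad \mu_0=d\lambda\gamma^{-2}e^{d(1/\gamma-1)} .$$
The hypothesis says that $\mu_0<d\tilde\lambda_c(d)$. Fix $\mu$ strictly between these two numbers. For a small constant $\eta>0$, we have $\mathbb EM(v,\ell)\le\mu^\ell$ whenever $\ell\le\eta n$. Also $\mathbb EN(v,\ell)\le d^\ell$ for all $\ell$.

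With probability at least $1-2/n$, both bounds hold for all such $v,\ell$ with the expectation removed and an extra factor $n^3$. A longer walk splits into $O(1/\eta)$ pieces of length at most $\eta n$, and
$$M(v,\ell+\ell')\le M(v,\ell)\max_uM(u,\ell').$$
So $M$ has growth at most $\mu$, and Theorem 1.1 applies. ∎

**Remark 4.5.** For the Ising model, uniqueness on the $d$-ary tree does not imply strong spatial mixing on the Poisson$(d)$ Galton–Watson tree. Fix $\beta=\gamma<1$, let $d$ be large, and take $\lambda=\beta^m$ with $m=\lceil d+\sqrt d\rceil$. Uniqueness holds because $d\,h(\hat R_d)\le d\beta^{m-d-1}<1$.

Fix an integer $k$ with $f(2)^k\le1/2$ and $\beta f(1/2)^k\ge2$. Call every vertex $0$-good. Call a vertex $(j+1)$-good if it has at least $m+k$ children, of which at least $k$ are $j$-good. We have $\Pr[\mathrm{Poi}(d)\ge m+k]\ge1/10$ and $\Pr[\mathrm{Poi}(d/20)<k]\le1/20$. By induction, with probability at least $1/20$ the root is $j$-good for every $j$.

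On that event, select a $k$-ary subtree of any given depth whose internal vertices have at least $m+k$ children. Each pinned child contributes a factor $\beta^{\pm1}$. We can therefore pin the other children so that every effective activity is $1$ or $\beta$. Values at least $2$ and at most $1/2$ then alternate from level to level. So the two constant boundary conditions at the bottom keep a constant effect on the root.

## 5 Thresholds for uniform systems

### 5.1 The case $\gamma\ge1$

*Proof of Theorem 1.3.* (a) Here $W_q(v,\ell)=g(\lambda)\,w_q(\lambda)^{\ell-1}N(v,\ell)$. Apply Lemmas 4.3 and 3.3.

(b) Since $h<1$, we have $1\notin U$. So $U$ contains none of the integers $1,\dots,\Delta$. If $U$ misses $[1,\Delta]$, use (a). Otherwise Lemma 4.2 shows that $U$ lies strictly between two consecutive integers and that $\gamma>1$. Then $d\,h(\hat R_d)<1$ for every integer $d$, and (F1) applies.

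(c) The minimum $\bar\lambda$ is attained at an integer $d\le\Delta$ with $d\tau>1$. The set $\{R:d\,h(R)>1\}$ is a nonempty open interval. The increasing map $R\mapsto Rf(R)^{-d}$ takes it to an interval $(\bar\lambda,\lambda^+)$, and $\lambda^+=\infty$ if $\beta=0$. For activities in this interval (F2) applies, and $(d+1)$-regular graphs have connective constant at most $d$.

Finally let $\gamma=1$ and $\lambda\ge\lambda^+$. Joining a vertex to the center of a new star with $i$ leaves multiplies its activity by $f(\lambda f(\lambda)^i)$. This factor is below $1$ and tends to $1$ as $i\to\infty$. Attaching a suitable fixed collection of stars to every vertex therefore moves the activity into $(\bar\lambda,\lambda^+)$. The resulting partition function is a known multiple of the one at the new activity, and the connective constant remains at most $d$. ∎

### 5.2 The case $\gamma<1$

Let $F$ be a finite rooted graph, and let $R_F$ be the ratio of the probabilities of spins $1$ and $0$ at its root. Join the root to a vertex $v$ by an edge and sum out the spins of $F$. Up to a known constant factor in $Z$, this multiplies the activity of $v$ by $f(R_F)$. When $\beta\le\gamma<1$, the function $f$ takes values on both sides of $1$, and such attachments can imitate any field.

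**Lemma 5.1.** *Let $\beta\le\gamma<1$, and exclude the case $\beta=\gamma$, $\lambda=1$. Then finite products of the numbers $f(R_F)$ are dense in $(0,\infty)$.*

The proof is in Appendix B.

*Proof of Theorem 1.4.* (a) The hypothesis forces $\beta>0$. Pass to (4) and take $q=1$. Then $w_1\le\tau$, $g\le\log(1/(\beta\gamma))$ and $\log^+\tilde\lambda_v=O(n)$. Lemma 3.3 applies.

(b) First suppose that $\beta>0$. Let $H$ be a cubic graph on $m$ vertices. For odd $\ell\ge3$, put $k=\lceil2\tau^{-\ell}/\epsilon_0\rceil$. Since $\Delta\tau>1$, we can fix $\ell$ so that $(3k)^{1/\ell}<\Delta$. Form $H'$ by replacing each edge of $H$ with $k$ internally disjoint paths of length $\ell$. It has at most $2k\ell m$ vertices.

Consider the target activities $(\gamma/\beta)^{\deg_{H'}(v)/2}$. With these, each edge has weight proportional to $1-\tau s_us_v$ in terms of spins $s=\pm1$. Summing over the interior of a path gives a weight proportional to $1-\tau^\ell s_us_v$. So the target partition function is a known multiple of
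$$\sum_{s\in\{\pm1\}^{V(H)}}e^{J\,\mathrm{cut}(s)},\qquad J=k\log\frac{1+\tau^\ell}{1-\tau^\ell}\ge\frac4{\epsilon_0}.$$

Use Lemma 5.1 to bring each activity within a factor $e^{\pm1/(2k\ell)}$ of its target. There are only two targets, so the attachments have bounded size. In the case excluded from the lemma, none are needed. The resulting graph $G$ has bounded degree and $O(m)$ vertices. For an efficiently computable number $\kappa$,
$$\big|\log Z(G)-\kappa-J\cdot\mathrm{maxcut}(H)\big|\le2m .$$
An approximation of $Z(G)$ within $e^m$ thus estimates the maximum cut within $3m/J<\epsilon_0m$. By (F3) this is NP-hard.

It remains to count walks. A self-avoiding walk in $H'$ meets a vertex of degree above $2$ only once in $\ell$ steps. So at most $2(3k)^{1+j/\ell}$ walks of length $j$ start at any vertex. The attachments hang from bridges, so a self-avoiding walk in $G$ uses them only in an initial and a final segment of bounded length. Hence $N(v,j)=O(\Delta^j)$.

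If $\beta=0$, then $\tau=1$ and $\Delta>1$. Take $k=1$ and an odd $\ell$ with $3^{1/\ell}<\Delta$, and use the targets $e^J\gamma^{\deg_{H'}(v)}$. These give the hard core model with activity $e^J$ on $H'$. The independence numbers satisfy $\alpha(H')=\alpha(H)+\frac{\ell-1}2|E(H)|$, so
$$\log Z(G)=\kappa+J\alpha(H)\pm O(\ell m)$$
for a computable $\kappa$. A sufficiently large constant $J$ and (F3) finish the proof. ∎

## 6 Branching factor and uniqueness on general trees

A *cutset* of a locally finite infinite tree is a set of vertices that meets every infinite path from the root. The *branching factor* $\mathrm{br}(T)$ is the infimum of those $d$ for which $\inf_C\sum_{u\in C}d^{-|u|}=0$. Here $C$ ranges over cutsets and $|u|$ is the depth of $u$. It does not depend on the root [9]. The hard core uniqueness theorem of [14] extends as follows.

**Theorem 6.1.** *Consider a uniform system with $\gamma\ge1$ on a tree $T$ of finite branching factor. If $\lambda<\lambda_c(d)$ for all real $d\in[1,\mathrm{br}(T)]$, then the Gibbs measure is unique.*

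*Proof.* Lemma 4.3 gives $w=w_q(\lambda)<1/\mathrm{br}(T)$. For any root there are thus cutsets with $\sum_{u\in C}w^{|u|}$ arbitrarily small. Such cutsets lie arbitrarily far from the root. We may take them minimal, and they are then finite by König's lemma.

Fix a feasible pinning of finitely many vertices. By Lemma 3.2, the effect on the root of any boundary condition below $C$ tends to $0$. So all Gibbs measures have the same conditional marginal at each vertex under each finite pinning. By the chain rule they coincide. ∎

## 7 Concluding remarks

Theorem 1.4 locates the computational threshold for every real $\Delta$ when $\beta,\gamma<1$. For $\gamma\ge1$ we fall short of such a statement, since our hardness results match the algorithms only at integer $\Delta$. When $\beta>0$ and $\gamma>1$, they also do not cover all large activities. We do not treat parameters exactly at the thresholds.

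Our gain for the hard core model concerns non-uniform activities; for uniform activities we recover the range in [14]. We do not improve the monomer-dimer theorem of that paper. For matchings in general graphs, [19] gives a quasi-polynomial algorithm, and we know of no FPTAS.

## A Proof of Lemma 4.1

We show that $b=\log h$ is concave in each of the coordinates $\log R$ and $\log g$. For the first, write
$$b=\log(1-\beta\gamma)+\log R-\log(\gamma+R)-\log(1+\beta R).$$
The two subtracted terms are convex in $\log R$.

For the second, differentiate (5):
$$\frac{db}{d\log g}=\frac g{g-c}\cdot\frac{g-c}{e^{g-c}-1}-\frac{\beta\gamma\,g\,e^{g-c}}{1-\beta\gamma e^{g-c}} .$$
Since $g>c\ge0$, both factors in the first term are positive and nonincreasing in $g$. The subtracted term is nondecreasing. So the derivative is nonincreasing, as required.

For $R\le R_0$, the function $b$ increases strictly in both coordinates. The inverse of an increasing concave function is convex, so $\log R(b)$ and $\log g(R(b))$ are convex in $b$. It follows that $x-\log R(b)$ is jointly concave, and the set where it is positive is convex. On that set,
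$$\log D_{e^x}(R(b))=\log\big(x-\log R(b)\big)-\log g(R(b))$$
is a sum of two concave functions. ∎

## B Proof of Lemma 5.1

The function $g=-\log f$ increases strictly from $\log\gamma<0$ to a positive, possibly infinite, limit. Let $\Sigma$ be the closure of the set of finite sums of the numbers $g(R_F)$. We must show that $\Sigma=\mathbb R$.

*Some $g(R_F)$ is nonzero.* If $g(\lambda)\ne0$, take a single vertex. Otherwise $\gamma+\lambda=1+\beta\lambda$, so
$$P=\frac1{\gamma+\lambda}\begin{pmatrix}\gamma&\lambda\\1&\beta\lambda\end{pmatrix}$$
is a stochastic matrix. Its stationary distribution is proportional to $(1,\lambda)$, and its second eigenvalue is $\xi=\det P\ne0$. For a triangle $F$,
$$R_F=\frac{P^3(1,1)}{P^3(0,0)}=\frac{\lambda+\xi^3}{1+\lambda\xi^3}.$$
This equals $\lambda$ only if $\lambda=1$. In that event $\beta=\gamma$, which is the excluded case. Since $\lambda$ is the only zero of $g$, we get $g(R_F)\ne0$.

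*Both signs occur.* Suppose that $t=g(R_F)\ne0$. Attaching $j$ copies of $F$ to a new root shows that $t_j=g(\lambda e^{-jt})$ is also of the form $g(R_{F'})$. For large $j$ its sign is opposite to that of $t$. We may therefore start with $t>0$. The numbers $t_j\in\Sigma$ are then distinct and converge to $\log\gamma$.

*Conclusion.* Let $s>0>t$ lie in $\Sigma$. Dirichlet's approximation theorem [12] gives positive integers $i,j$ with $|is+jt|$ arbitrarily small. So $-s$ and $-t$ are limits of elements $(i-1)s+jt$ and $is+(j-1)t$ of $\Sigma$. Hence $\Sigma$ is a closed subgroup of $\mathbb R$. It contains a convergent sequence of distinct points, so it equals $\mathbb R$. ∎
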